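\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bsh}{{\boldsymbol{h}}}
\newcommand{\bss}{{\boldsymbol{s}}}
\newcommand{\bst}{{\boldsymbol{t}}}
\newcommand{\bsx}{{\boldsymbol{x}}}
\newcommand{\bsy}{{\boldsymbol{y}}}
\newcommand{\bsz}{{\boldsymbol{z}}}
\newcommand{\bsD}{{\boldsymbol{\Delta}}}
\newcommand{\bstau}{{\boldsymbol{\tau}}}
\newcommand{\bszeta}{{\boldsymbol{\zeta}}}
\newcommand{\bszero}{{\boldsymbol{0}}}
\newcommand{\setu}{\mathfrak{u}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\eps}{\varepsilon}
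\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Multilevel kernel approximation for elliptic PDEs with multiscale random coefficients at the cost of one solve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that the solution of an elliptic partial differential equation (PDE) with a multiscale random coefficient can be approximated, as a function of space and of all its random parameters, by black-box finite element solves whose total cost is essentially that of one solve. The method is the multilevel lattice-based kernel approximation of Gilbert, Giles, Kuo, Sloan and Srikumar (2025), modified so that the kernel varies from element to element. We treat periodic, uniform and lognormal coefficients with a wavelet-type expansion of smoothness $\alpha>0$, in dimension $d=2,3$. This includes lognormal Mat\'ern fields of any smoothness. A root mean square energy error $\eps$ is reached at cost $\calO(\eps^{-d/\theta})$ for every $\theta<\min(\alpha,1)$, and neither the kernels nor the allocation of points depend on $\alpha$. For $\alpha\le1$ the exponent $d/\alpha$ is optimal. It was previously attained by intrusive adaptive Galerkin methods for affine coefficients. We also prove that every multilevel method which returns linear combinations of the computed solutions, such as multilevel collocation or least squares, has cost at least of order $\eps^{-2d/\alpha}$.
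\end{abstract}

\section{Introduction}\label{sec:intro}

Kernel interpolation at the points of a rank-1 lattice leads to circulant linear systems, so it can be carried out by the fast Fourier transform (FFT) \cite{ZLH06}. It was applied to parametric PDEs in \cite{KKKNS22}. Gilbert, Giles, Kuo, Sloan and Srikumar \cite{GGKSS25} then combined it with a hierarchy of finite element (FE) meshes, with the aim of approximating the solution in the physical and the parametric variables together at the least possible cost. The natural benchmark is the cost of solving the PDE once, for a single parameter value, to the same accuracy. We show that this benchmark can be reached for coefficients with a multiscale expansion, however small their H\"older exponent.

We consider the problem
\begin{equation}\label{eq:pde}
 -\nabla\cdot(\Psi(\bsx,\bsy)\nabla u(\bsx,\bsy))=f(\bsx)\quad\text{in }D,
 \qquad u(\cdot,\bsy)=0\quad\text{on }\partial D,
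\end{equation}
on a convex polytope $D\subset\R^d$, $d\in\{2,3\}$. The parameter $\bsy$ is uniformly distributed on $\Omega\coloneqq[0,1]^{\calJ}$, where $\calJ$ is countable, and
\begin{equation}\label{eq:coeff}
 \Psi=F(b),\qquad b(\bsx,\bsy)=\psi_0(\bsx)+\sum_{j\in\calJ}\xi(y_j)\,\psi_j(\bsx).
\end{equation}
Three models are treated together:
\begin{center}
\begin{tabular}{lll}
periodic \cite{KKS20,GGKSS25}: & $\xi(y)=\sin(2\pi y)$, & $F(b)=b$;\\
uniform: & $\xi(y)=2y-1$, & $F(b)=b$;\\
lognormal: & $\xi(y)=\Phi^{-1}(y)$, & $F(b)=e^b$.
\end{tabular}
\end{center}
Here $\Phi$ is the standard normal distribution function. The $\psi_j$ are of wavelet type: on level $k$ there are about $2^{dk}$ of them, each of size $2^{-\alpha k}$ and concentrated within a distance $2^{-k}$ of a point $\bsx_j$. Gaussian fields with Mat\'ern covariance of smoothness $\alpha$ have such expansions \cite{BCM18}.

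Let $u_\ell$ be the piecewise linear FE solution on a mesh of width about $2^{-\ell}$. The method of \cite{GGKSS25} interpolates each difference $u_\ell-u_{\ell-1}$ with one kernel, used at every $\bsx\in D$. We interpolate $\nabla(u_\ell-u_{\ell-1})$ on each element with a kernel of its own, which favours the parameters located near that element. All elements share one lattice, so the PDE solver remains a black box. With the error measured in $L^2(\Omega;H^1_0(D))$, our results are as follows.
\begin{enumerate}
\item The new method reaches a root mean square error $\eps$ at cost $\calO(\eps^{-d/\theta})$ for every $\theta<\min(\alpha,1)$ (Theorem~\ref{thm:main}). Up to the loss in $\theta$, this is the cost of one FE solve of that accuracy.
\item For every nondegenerate expansion, an approximation with values in an $n$-dimensional subspace has error at least of order $n^{-\alpha/d}$ (Theorem~\ref{thm:width}). For $\alpha\le1$ the exponent $d/\alpha$ is therefore optimal.
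\item A multilevel method whose values are linear combinations of the computed FE solutions has cost at least of order $\eps^{-2d/\alpha}$ (Corollary~\ref{cor:snap}). This holds for any choice of points and of combination coefficients.
\end{enumerate}
Thus for $\alpha\le1$ the varying kernel reduces the cost to essentially its square root, and it gives a strictly better exponent for all $\alpha<2$. For example, for a lognormal field with exponential covariance in the plane ($\alpha=\frac12$, $d=2$), the cost exponent drops from at least $8$ to any number above $4$.

The reason for the gain is the following. On the whole of $D$, each of the $2^{d\ell}$ parameters of level $\ell$ affects $u_\ell-u_{\ell-1}$ about equally, and fewer than $2^{d\ell}$ solves cannot separate them with a single kernel. On one element, only a few of them matter. We prove a version of this statement for interactions of all orders: a Fourier coefficient of $\nabla(u_\ell-u_{\ell-1})$ is concentrated near the location of its \emph{finest} active parameter.

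The closest earlier results are for intrusive methods. Localised expansions give the parametric approximation rate $\alpha/d$ \cite{BCM17,BCDM17}. For affine coefficients, $d\ge2$ and $\alpha\le1$, Bachmayr, Cohen, D\~ung and Schwab \cite{BCDS17} proved that the same rate holds for fully discrete approximations, if each polynomial coefficient has its own adapted spatial discretisation. Bachmayr and Voulis \cite{BV22} attained this rate at near-optimal cost with an adaptive stochastic Galerkin method; see \cite{BEEV24} for a finite element counterpart. The observation that the whole solution can be as cheap to represent as one realisation is due to this line of work \cite{BCDS17,BCD18,BV22}, and \cite{BCD18} also studies the limits of low-rank approximation. We show that a nonadaptive sampling method on quasi-uniform meshes is enough. For the lognormal model we have found no algorithm in the literature, intrusive or not, with a proven cost of this order for all $\alpha>0$.

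Multilevel sampling methods go back to Heinrich and Giles, see \cite{Giles15}. Those for approximating the solution of \eqref{eq:pde} include collocation \cite{TJWG15,ZDS19,DNPS26}, least squares \cite{HNTW20} and kernel interpolation \cite{GGKSS25}. They apply one linear scheme at all points of $D$, and Corollary~\ref{cor:snap} covers such schemes on our mesh hierarchy. Localisation has been used to choose global weights for quasi-Monte Carlo integration \cite{GHS18,Kaz19}. Local sets of random variables appear in the domain decomposition and multiscale methods of \cite{CJGX15,HLZ17}, and node-wise sparse FFTs with shared samples appear in \cite{KPT22}. Randomised lattices for approximation are studied in \cite{CGK24}. The worst-case limitation of single lattices \cite{BKUV17} does not affect us, since we only need mean square rates below $\frac12$.

Our setting differs from that of \cite{GGKSS25} in two ways. First, that paper allows globally supported $\psi_j$ but needs $\sum_j\|\psi_j\|_{W^{1,\infty}(D)}<\infty$, which for wavelet-type families means $\alpha>d+1$. We need localisation, and allow every $\alpha>0$. Second, we use the energy norm. Our bound implies the same bound in the norm of $L^2(D\times\Omega)$ used there, but we do not claim optimality in that weaker norm.

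Section~\ref{sec:background} contains the assumptions and the basic interpolation estimate. Section~\ref{sec:ML} defines the method and states the main theorem. The regularity estimates are stated in Section~\ref{sec:reg} and proved in the appendix, and the error analysis follows in Section~\ref{sec:error}. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:impl} gives the implementation and the operation count.

\section{Background}\label{sec:background}

\subsection{Notation}
We write $\|\cdot\|$ for the $L^2(D)$ norm of a scalar, vector or matrix function, and $V\coloneqq H^1_0(D)$ with $\|v\|_V\coloneqq\|\nabla v\|$. Functions may be complex valued, and the dot product is bilinear. The Fourier coefficients of a function $g$ on a unit cube are $\widehat g(\bsh)=\int g(\bsy)e^{-2\pi\ri\bsh\cdot\bsy}\,\rd\bsy$, and $\supp\bsh\coloneqq\{j:h_j\ne0\}$. Dyadic cubes are half-open.

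The notation $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. Constants may depend on the problem data, the mesh family and the exponent $\theta$. They do not depend on levels, on indices $j\in\calJ$, or on the number of points.

\subsection{Parametric variational formulation}
The index set $\calJ$ is a disjoint union of finite sets $\calJ_0,\calJ_1,\ldots$, with $0\notin\calJ$ and $\calJ_0\neq\emptyset$. We write $|j|=k$ for $j\in\calJ_k$. Each $j$ has a centre $\bsx_j\in[0,1)^d$ and a weight function
\[
 \sigma_j(\bsx)\coloneqq\big(1+4^{|j|}\,|\bsx-\bsx_j|^2\big)^{1/2}.
\]
The data are real, and we assume the following for some $C_0$, $\alpha>0$ and $\varsigma>d$.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} $D$ is a convex polytope with $\overline D\subset(0,1)^d$, $d\in\{2,3\}$, and $f\in L^2(D)$.
\item\label{A2} Each dyadic cube of side $2^{-k}$ contains $\bsx_j$ for at most $C_0$ indices $j\in\calJ_k$.
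\item\label{A3} $\psi_0\in W^{1,\infty}(D)$, and $|\psi_j|+2^{-|j|}|\nabla\psi_j|\le C_0\,2^{-\alpha|j|}\,\sigma_j^{-\varsigma}$ on $D$ for all $j\in\calJ$.
\item\label{A4} In the periodic and uniform models, $\psi_0-\sum_j|\psi_j|\ge\Psi_{\min}>0$ on $D$.
\end{enumerate}
For the lower bounds only, we also assume nondegeneracy.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*,start=5]
\item\label{A5} $f\ne0$, and there are $c_1,R>0$ such that, for all large $k$, every ball of radius $R2^{-k}$ in $D$ contains a centre $\bsx_j$ with $j\in\calJ_k$ and $\|\psi_j\|_{L^\infty(D)}>c_12^{-\alpha k}$.
\end{enumerate}
It follows from \eqref{A2} that
\begin{equation}\label{eq:count}
 \#\calJ_k\lesssim2^{dk},\qquad
 \sup_{\bsx}\sum_{j\in\calJ_k}\sigma_j(\bsx)^{-p}\lesssim1\quad\text{for each fixed }p>d.
\end{equation}
The series in \eqref{eq:coeff} converges uniformly on $D$ for almost every $\bsy$ (see Section~\ref{sec:reg}). Then $u(\cdot,\bsy)\in V$ is defined by $\int_D\Psi\nabla u\cdot\nabla v=\int_Dfv$ for all $v\in V$.

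\begin{remark}[Mat\'ern fields]\label{rem:matern}
A Gaussian field with Mat\'ern covariance of smoothness $\alpha$ has spectral density proportional to $(c+|\omega|^2)^{-\alpha-d/2}$. We recall the expansion constructed in \cite{BCM18}. Multiply the covariance by a smooth cutoff equal to one on a large ball. This changes the density by a Schwartz function, which tends to zero as the cutoff is dilated. So the square root $m$ of the new density satisfies $m(\omega)\simeq(1+|\omega|)^{-\alpha-d/2}$, and each derivative gains one power of decay. Periodise over a large cube centred at $D$, which leaves the covariance on $D$ unchanged, and choose units in which this cube is $[0,1)^d$. The $\psi_j$ are the images of the periodic orthonormal Meyer wavelets under the Fourier multiplier $m$.

Before periodisation, a Meyer wavelet of level $k$ has a smooth Fourier transform supported where $|\omega|\simeq2^k$. Integration by parts therefore gives \eqref{A3} for every $\varsigma$. On the torus $\psi_j$ has $L^2$ norm $\simeq2^{-(\alpha+d/2)|j|}$, and together with the decay this gives the condition on $\psi_j$ in \eqref{A5}.
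\end{remark}

\subsection{Dimension truncation and finite element methods}
Let $\calT_0,\calT_1,\ldots$ be nested, shape-regular simplicial meshes of $D$, with all elements of $\calT_\ell$ of diameter $\simeq2^{-\ell}$. Let $V_\ell\subset V$ be the space of continuous piecewise linear functions on $\calT_\ell$, and let $\Pi_\ell$ be nodal interpolation. We truncate the expansion at the scale of the mesh and use vertex quadrature for the coefficient:
\[
 b_\ell\coloneqq\psi_0+\sum_{|j|\le\ell}\xi(y_j)\psi_j,\qquad a_\ell\coloneqq\Pi_\ell F(b_\ell).
\]
A \emph{solve on level $\ell$} returns, for a given $\bsy$, the function $u_\ell\in V_\ell$ with
\begin{equation}\label{eq:fe}
 \int_Da_\ell\nabla u_\ell\cdot\nabla v=\int_Dfv\qquad\text{for all }v\in V_\ell.
\end{equation}
We put $w_\ell\coloneqq u_\ell-u_{\ell-1}$, with $u_{-1}\coloneqq0$. Since $\sigma_j\ge1$ and $|\nabla\sigma_j|\le2^{|j|}$,
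\begin{equation}\label{eq:sigmaT}
 \max_T\sigma_j\lesssim\min_T\sigma_j\qquad\text{for }T\in\calT_\ell,\ |j|\le\ell.
\end{equation}

Let $X$ be $V$ or one of the $V_\ell$, and let $a\in L^\infty(D)$ satisfy $\re a\ge1/M$. For a vector field $G\in L^2(D)^d$, define $S_X^aG\in X$ by
\[
 \int_Da\nabla(S^a_XG)\cdot\nabla v=\int_DG\cdot\nabla v\qquad\text{for all }v\in X.
\]
The Lax--Milgram lemma gives $\|S_X^aG\|_V\le M\|G\|$.

\subsection{Lattice-based kernel interpolation}\label{sec:kernel}
In this subsection $\bsy$ ranges over a finite-dimensional unit cube. Let $N\ge3$ be prime. Draw the components of $\bsz$ uniformly from $\{1,\ldots,N-1\}$ and those of $\bsD$ uniformly from $[0,1)$, all independently. The lattice points are
\[
 \bst_n\coloneqq(n\bsz/N+\bsD)\bmod1,\qquad n=0,\ldots,N-1,
\]
and $\E$ denotes expectation over $\bsz$ and $\bsD$.

Let $\kappa(\bsh)>0$ be summable over all integer vectors, with sum $\|\kappa\|_1$. Assume that $\kappa(\bsh)$ depends only on the moduli $|h_j|$, and does not increase when a nonzero modulus is increased. With $B\coloneqq\{\bsh:|\bsh|_\infty<N/2\}$, define the kernel
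\begin{equation}\label{eq:kernel}
 \calK(\bsy)\coloneqq\sum_{\bsh\in B}\kappa(\bsh)\,e^{2\pi\ri\bsh\cdot\bsy}.
\end{equation}
The kernel interpolant $Ig$ is the linear combination of the functions $\calK(\cdot-\bst_n)$ that agrees with $g$ at the lattice points.

Write $\bsh\sim\bsh'$ if $\bsh\cdot\bsz\equiv\bsh'\cdot\bsz\pmod N$. Every class meets $B$, already along the first coordinate axis. Hence the circulant kernel matrix has positive eigenvalues, and diagonalising it gives
\begin{equation}\label{eq:interp}
 \widehat{Ig}(\bsh)=\frac{q(\bsh)}N\sum_{n=0}^{N-1}g(\bst_n)e^{-2\pi\ri\bsh\cdot\bst_n},
 \qquad
 q(\bsh)\coloneqq\frac{\kappa(\bsh)\,1_B(\bsh)}{\sum_{\bsh'\in B,\ \bsh'\sim\bsh}\kappa(\bsh')}.
\end{equation}
The numbers $q(\bsh)$ sum to one on each class. In particular,
\begin{equation}\label{eq:stable}
 \|Ig\|_{L^2}^2\le\frac1N\sum_{n=0}^{N-1}|g(\bst_n)|^2.
\end{equation}
The next lemma is a variant of the usual aliasing argument \cite{ZLH06,CGK24}. It applies to functions that are too rough to lie in the reproducing kernel Hilbert space defined by $\kappa$.

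\begin{lemma}\label{lem:interp}
For $g\in L^2$ and $0<r\le\frac12$,
\[
 \E\,\|g-Ig\|_{L^2}^2\le2\Big(\frac{\|\kappa\|_1}{N-1}\Big)^{2r}\sum_{\bsh}\kappa(\bsh)^{-2r}\,|\widehat g(\bsh)|^2.
\]
\end{lemma}

\begin{proof}
As a function of $\bsD$, the coefficient $\widehat{Ig}(\bsh)$ has the Fourier series $q(\bsh)\sum_{\bsh'\sim\bsh}\widehat g(\bsh')e^{2\pi\ri(\bsh'-\bsh)\cdot\bsD}$. Parseval's identity in $\bsy$ and in $\bsD$ gives
\[
 \E_{\bsD}\|g-Ig\|^2_{L^2}
 =\sum_{\bsh}|\widehat g(\bsh)|^2\Big[(1-q(\bsh))^2+\sum_{\bsh'\sim\bsh,\ \bsh'\ne\bsh}q(\bsh')^2\Big]
 \le2\sum_{\bsh}|\widehat g(\bsh)|^2(1-q(\bsh)).
\]
We claim that $\E_{\bsz}(1-q(\bsh))\le\|\kappa\|_1/((N-1)\kappa(\bsh))$.

Two distinct elements of $B$ differ modulo $N$ in some component, so they are equivalent with probability at most $1/(N-1)$. For $\bsh\in B$, the claim then follows from
\[
 1-q(\bsh)\le\kappa(\bsh)^{-1}\sum_{\bsh'\in B\setminus\{\bsh\},\ \bsh'\sim\bsh}\kappa(\bsh').
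\]
If $\bsh\notin B$, then some $|h_j|>N/2$. Replacing $h_j$ by the nonzero integers of modulus at most $|h_j|$ shows that $\|\kappa\|_1\ge N\kappa(\bsh)$, so the claim holds again. Finally, use $1-q\le1$ and $\min(1,x)\le x^{2r}$.
\end{proof}

\section{Multilevel kernel approximation}\label{sec:ML}

\subsection{Spatially varying weight parameters}
For $T\in\calT_\ell$ and $m\ge0$, let $Q_m(T)$ be the union of the dyadic cube of side $2^{-m}$ containing the barycentre of $T$ and its $3^d-1$ neighbours. For $|j|\le\ell$, define a global weight and a local weight by
\begin{equation}\label{eq:weights}
 \gamma_j\coloneqq\frac{2^{-d|j|}}{2(|j|+1)^2},\qquad
 \beta_j(T)\coloneqq\sum_{m=0}^{|j|}2^{-d(|j|-m)}\,1_{Q_m(T)}(\bsx_j).
\end{equation}
For $n\ne0$ put $\omega(n)\coloneqq1/\big(4|n|(1+\log|n|)^2\big)$, so that $\sum_{n\ne0}\omega(n)\le1$. For a frequency $\bsh$ in the variables with $|j|\le\ell$, and $\setu=\supp\bsh$, set
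\begin{equation}\label{eq:kappaT}
 \kappa_T(\bsh)\coloneqq\gamma_\setu(T)\prod_{j\in\setu}\omega(h_j),\qquad
 \gamma_\setu(T)\coloneqq\prod_{i\in\setu}\gamma_i+\sum_{j\in\setu}\beta_j(T)\prod_{i\in\setu\setminus\{j\}}\gamma_i.
\end{equation}
These are product weights in which one factor may be replaced by its local version. They use only the levels and centres of the $\psi_j$.

\begin{lemma}\label{lem:weights}
For $T\in\calT_\ell$ we have $\|\kappa_T\|_1\lesssim(\ell+1)^2$. Moreover, $\beta_j(T)\gtrsim\sigma_j(\bsx)^{-d}$ for $\bsx\in T$ and $|j|\le\ell$.
\end{lemma}

\begin{proof}
By \eqref{A2}, $Q_m(T)$ contains $\lesssim2^{d(k-m)}$ centres of level $k\ge m$. Hence $\sum_{j\in\calJ_k}\beta_j(T)\lesssim k+1$. Also $\sum_j\gamma_j<\infty$, and so
\[
 \|\kappa_T\|_1\le\prod_{|i|\le\ell}(1+\gamma_i)\Big(1+\sum_{|j|\le\ell}\beta_j(T)\Big)\lesssim(\ell+1)^2.
\]
Let $\bsx_T$ be the barycentre of $T$, and take the largest $m\in\{0,\ldots,|j|\}$ with $|\bsx_T-\bsx_j|_\infty\le2^{-m}$. Then $\bsx_j\in Q_m(T)$ and $2^{|j|-m}\le2\sigma_j(\bsx_T)$. The second claim follows from \eqref{eq:weights} and \eqref{eq:sigmaT}.
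\end{proof}

\subsection{The approximation and its error decomposition}
Fix a maximum level $L$. For $\ell=0,\ldots,L$, let $N_\ell$ be the smallest prime larger than $2^{d(L-\ell)+1}$. Then $N_\ell\simeq2^{d(L-\ell)}$ by Bertrand's postulate. Draw one shifted lattice $\{\bst_{\ell,n}\}$ with $N_\ell$ points in the variables with $|j|\le\ell$.

For $T\in\calT_\ell$, let $\calK_T$ be the kernel \eqref{eq:kernel} with $\kappa=\kappa_T$ and $N=N_\ell$, and let $I_T$ be interpolation with this kernel on that lattice. On $T$, the gradient $\nabla w_\ell$ is a vector that depends only on $\bsy$. We define $I_\ell\nabla w_\ell$ by applying $I_T$ to its components, separately on each $T\in\calT_\ell$. The multilevel approximation is
\begin{equation}\label{eq:ML}
 I_L^{\ML}u\coloneqq\mathsf P_L\sum_{\ell=0}^LI_\ell\nabla w_\ell,\qquad\mathsf P_L\coloneqq S^1_{V_L}.
\end{equation}
The map $\mathsf P_L$ returns the element of $V_L$ whose gradient is closest to a given field. It does not depend on $\bsy$ or on $\Psi$. It has norm at most one, and $\mathsf P_L\nabla u_L=u_L$. Therefore
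\begin{equation}\label{eq:decomp}
 \|u-I^{\ML}_Lu\|_{L^2(\Omega;V)}\le\|u-u_L\|_{L^2(\Omega;V)}+\sum_{\ell=0}^L\|\nabla w_\ell-I_\ell\nabla w_\ell\|_{L^2(D\times\Omega)}.
\end{equation}

\subsection{Complexity analysis}

\begin{theorem}\label{thm:main}
Let \eqref{A1}--\eqref{A4} hold, in the periodic, uniform or lognormal model, and let $0<\theta<\min(\alpha,1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $L\ge0$,
\[
 \Big(\E\,\|u-I_L^{\ML}u\|^2_{L^2(\Omega;V)}\Big)^{1/2}\lesssim2^{-\theta L}.
\]
\item Constructing $I_L^{\ML}u$ takes $\calO(2^{d(L-\ell)})$ solves on each level $\ell\le L$ and $\calO((L+1)^22^{dL})$ further arithmetic operations. The result is stored in $\calO((L+1)2^{dL})$ numbers.
\end{enumerate}
Consequently, suppose that a solve on level $\ell$ costs $\calO((L+1)^c\,2^{d\ell})$ on average, for some fixed $c$. Then the root mean square error $\eps$ is reached at expected cost $\calO(\eps^{-d/\theta})$ for every $\theta<\min(\alpha,1)$.
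\end{theorem}

Part (i) is proved in Section~\ref{sec:error} and part (ii) in Section~\ref{sec:impl}. The last statement follows by using (i) with a slightly larger exponent, which absorbs the powers of $L$. Its hypothesis is the usual cost model for a multilevel solver, see Remark~\ref{rem:solver}.

\section{Parametric regularity analysis}\label{sec:reg}

The three lemmas of this section are proved in the appendix. Fix $0<\theta<\min(\alpha,1)$, and put
\[
 r\coloneqq\frac\theta d<\frac12,\qquad
 \delta\coloneqq\frac{\min(\alpha,1)-\theta}3,\qquad
 \|G\|_j\coloneqq\|\sigma_j^\theta G\|.
\]
The first lemma says that the response to a source near $\bsx_j$ stays near $\bsx_j$. This holds on every mesh, and for complex coefficients that are only H\"older continuous.

\begin{lemma}\label{lem:weighted}
Let \eqref{A1} hold. Let $M\ge1$, $\re a\ge1/M$ and $\|a\|_{C^\delta(\overline D)}\le M$. There is a constant $C$, independent of $a$ and $M$, such that for all $j\in\calJ$, $G\in L^2(D)^d$ and $X\in\{V,V_0,V_1,\ldots\}$,
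\begin{equation}\label{eq:wstab}
 \|\nabla S_X^aG\|_j\le CM^C\|G\|_j.
\end{equation}
Moreover, for $v\in H^2(D)\cap V$,
\begin{equation}\label{eq:wH2}
 \|\nabla^2v\|_j\lesssim\|\Delta v\|_j+2^{|j|}\|\nabla v\|_j.
\end{equation}
\end{lemma}

We now replace $\xi(y_j)$ by a complex variable $s_j=\tau_j+\zeta_j$. Here $\tau_j$ lies in the range $\mathcal I$ of $\xi$, which is $[-1,1]$ or $\R$. We regard $b$, $b_\ell$, $a_\ell$, $u_\ell$ and $w_\ell$ as functions of $\bss=\bstau+\bszeta$, and write $\partial_j=\partial/\partial s_j$. As in \cite{BCM17,BCDM17}, localisation allows large radii:
\[
 \rho_j\coloneqq c_0\,2^{(\theta+\delta)|j|},\qquad
 Z=Z(\bstau)\coloneqq1+\sup_{j\in\calJ}2^{-\delta|j|}|\tau_j|.
\]
By \eqref{A3} and \eqref{eq:count}, we can fix $c_0>0$ so that $2\sum_j\rho_j|\psi_j|$ is at most $\Psi_{\min}/2$ in the periodic and uniform models, and at most $1$ in the lognormal model.

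Suppose that $Z<\infty$ and $|\zeta_j|\le2\rho_j$ for all $j$. Then the series for $b$ converges uniformly on $D$, and $\|b_\ell\|_{L^\infty}\lesssim Z$. Also $\re F(b_\ell)\ge\Psi_{\min}/2$ in the first two models, and $\re F(b_\ell)\ge\cos(1)\,e^{-\|b_\ell\|_{L^\infty}}$ in the third. Thus the linear system \eqref{eq:fe} is invertible, and $u_\ell$ is holomorphic in its finitely many variables, with at most exponential growth.

The next lemma is the central estimate. All variables up to level $k$ may be complex, which makes the coefficient rough at scale $2^{-k}$. Even so, the derivatives in the variables of level $k$ remain localised and keep the full decay in $\ell$.

\begin{lemma}\label{lem:key}
Let \eqref{A1}--\eqref{A4} hold, and let $0\le k\le\ell$ and $Z(\bstau)<\infty$. Suppose that $|\zeta_j|\le\rho_j$ for $|j|\le k$ and $\zeta_j=0$ for $|j|>k$. Then
\begin{equation}\label{eq:key}
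 \sum_{j\in\calJ_k}\|\nabla\partial_jw_\ell(\bss)\|_j^2\le Ce^{CZ}\,2^{-2\theta\ell}.
\end{equation}
If $\bszeta=\bszero$, then also
\begin{equation}\label{eq:bias}
 \|(u-u_\ell)(\bstau)\|_V\le Ce^{CZ}\,2^{-\theta\ell}.
\end{equation}
\end{lemma}

The third lemma turns bounds at complex parameters into bounds on Fourier coefficients. It needs no periodicity, because $r<\frac12$. Let $\nu_0$ be the law of $\xi(y)$, and write
\[
 |g|_*^2\coloneqq\sum_{n\ne0}\omega(n)^{-2r}|\widehat g(n)|^2.
\]

\begin{lemma}\label{lem:measure}
There are finite positive measures $\mu_j$ on $\mathcal I\times\{|\zeta|\le\rho_j\}$, for $j\in\calJ$, with the following properties. Let $G$ be holomorphic, with at most exponential growth, on $\{s:\dist(s,\mathcal I)<2\rho_j\}$, and let $g=G\circ\xi$. Then
\begin{align}
 |\widehat g(0)|^2+\gamma_j^{-2r}|g|_*^2&\le\int|G(\tau+\zeta)|^2\,\rd\mu_j,\label{eq:mua}\\
 |g|_*^2&\lesssim\int|G'(\tau+\zeta)|^2\,\rd\mu_j.\label{eq:mub}
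\end{align}
For $k\ge-1$, let $\mu^k$ be the product measure with factors $\mu_j$ for $|j|\le k$, under which $\tau_j$ has law $\nu_0$ and $\zeta_j=0$ for $|j|>k$. Then, for every $c>0$,
\begin{equation}\label{eq:muc}
 \sup_{k\ge-1}\int e^{cZ}\,\rd\mu^k<\infty.
\end{equation}
\end{lemma}

It matters that \eqref{eq:mua} holds with constant one, since it will be applied in a number of variables that grows with $L$. The case $k=-1$ of \eqref{eq:muc} shows that $Z<\infty$ for almost every $\bsy$, and that $u\in L^2(\Omega;V)$.

\section{Multilevel error analysis}\label{sec:error}

\subsection{Estimating the FE differences}

\begin{theorem}\label{thm:mixed}
Let \eqref{A1}--\eqref{A4} hold. Then for all $\ell\ge0$,
\[
 \sum_{T\in\calT_\ell}\int_T\sum_{\bsh}\kappa_T(\bsh)^{-2r}\,\big|\widehat{\nabla w_\ell}(\bsx,\bsh)\big|^2\,\rd\bsx\lesssim(\ell+1)\,2^{-2\theta\ell},
\]
where the Fourier coefficients are taken with respect to $\bsy$.
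\end{theorem}

\begin{proof}
We have $\kappa_T(\bszero)=1$. So the term $\bsh=\bszero$ is at most $\|w_\ell\|^2_{L^2(\Omega;V)}$, which is $\lesssim2^{-2\theta\ell}$ by \eqref{eq:bias} and \eqref{eq:muc}.

For $|j|\le\ell$ let
\[
 \mathcal H_j\coloneqq\{\bsh:\ h_j\ne0,\text{ and }h_i=0\text{ whenever }|i|>|j|\}.
\]
These sets cover all $\bsh\neq\bszero$. For $\bsh\in\mathcal H_j$, keep only the term with $\beta_j(T)$ in \eqref{eq:kappaT}. Since $2rd=2\theta$, Lemma~\ref{lem:weights} gives, for $\bsx\in T$,
\[
 \kappa_T(\bsh)^{-2r}\lesssim\sigma_j(\bsx)^{2\theta}\,W_j(\bsh),\qquad
 W_j(\bsh)\coloneqq\omega(h_j)^{-2r}\prod_{i\in\supp\bsh\setminus\{j\}}\big(\gamma_i\,\omega(h_i)\big)^{-2r}.
\]

Fix $\bsx$ and let $k=|j|$. We estimate the sum over $\mathcal H_j$ one variable at a time. In the variable $j$ we use \eqref{eq:mub}. In every other variable with $|i|\le k$ we use \eqref{eq:mua}. In the variables with $|i|>k$ only the mean occurs, and we use $|\widehat g(0)|^2\le\int|G|^2\,\rd\nu_0$. Taking a Fourier coefficient in one variable preserves holomorphy and exponential growth in the others, and commutes with differentiation in them. So the steps can be chained by Tonelli's theorem, which gives
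\[
 \sum_{\bsh\in\mathcal H_j}W_j(\bsh)\big|\widehat{\nabla w_\ell}(\bsx,\bsh)\big|^2\lesssim\int|\nabla\partial_jw_\ell(\bsx,\bss)|^2\,\rd\mu^k.
\]
The implied constant comes from the single use of \eqref{eq:mub}.

The measure $\mu^k$ is the same for all $j\in\calJ_k$. Multiply by $\sigma_j(\bsx)^{2\theta}$, integrate over $D$, and sum over $j$. By \eqref{eq:key} and \eqref{eq:muc}, the terms with $\bsh\ne\bszero$ contribute at most a constant times
\[
 \sum_{k=0}^\ell\int\sum_{j\in\calJ_k}\|\nabla\partial_jw_\ell(\bss)\|_j^2\,\rd\mu^k\lesssim(\ell+1)\,2^{-2\theta\ell}.\qedhere
\]
\end{proof}

\subsection{The total error}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
Apply Lemma~\ref{lem:interp} to each component of $\nabla w_\ell$ on each $T\in\calT_\ell$, and integrate over $D$. By Lemma~\ref{lem:weights}, Theorem~\ref{thm:mixed} and $N_\ell-1\ge2^{d(L-\ell)}$,
\[
 \E\,\|\nabla w_\ell-I_\ell\nabla w_\ell\|^2_{L^2(D\times\Omega)}
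 \lesssim\frac{(\ell+1)^{4r}}{2^{2\theta(L-\ell)}}\,(\ell+1)\,2^{-2\theta\ell}
 \le(\ell+1)^3\,2^{-2\theta L}.
\]
The first term on the right of \eqref{eq:decomp} is $\lesssim2^{-\theta L}$ by \eqref{eq:bias} and \eqref{eq:muc}. By Minkowski's inequality, the root mean square error is $\lesssim(L+1)^{5/2}2^{-\theta L}$. The method does not depend on $\theta$, so this bound holds for every $\theta<\min(\alpha,1)$. Using it with a slightly larger exponent removes the power of $L+1$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

All functions in this section are real.

\begin{theorem}\label{thm:width}
Let \eqref{A1}--\eqref{A5} hold. There is $c>0$ such that, for every $n\ge1$ and every subspace $Y\subset V$ of dimension at most $n$,
\[
 \Big(\int_\Omega\dist_V(u(\cdot,\bsy),Y)^2\,\rd\bsy\Big)^{1/2}\ge c\,n^{-\alpha/d}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: linearisation in one level.} Let $P_k\coloneqq\sum_{j\in\calJ_k}\xi(y_j)\psi_j$ and $a^{(k)}\coloneqq F(b-P_k)$. Let $u^{(k)}$ be the solution with coefficient $a^{(k)}$, and put
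\[
 g_k\coloneqq F'(b-P_k)\nabla u^{(k)},\qquad v_j\coloneqq-S_V^{a^{(k)}}(\psi_jg_k)\quad(j\in\calJ_k).
\]
None of $a^{(k)}$, $u^{(k)}$, $g_k$ and $v_j$ depends on the variables of level $k$. We have $\|P_k\|_{L^\infty}\lesssim Z2^{-(\alpha-\delta)k}$ and $u-u^{(k)}=-S_V^{a^{(k)}}((\Psi-a^{(k)})\nabla u)$. Expanding $F$ to first order and using this identity twice gives
\[
 \Big\|u-u^{(k)}-\sum_{j\in\calJ_k}\xi(y_j)v_j\Big\|_V\le Ce^{CZ}\,2^{-2(\alpha-\delta)k}.
\]
Since $\delta<\alpha/2$, the right-hand side is $o(2^{-\alpha k})$ in $L^2(\Omega)$.

For $\vartheta>0$ define
\[
 X_k^\vartheta(\bsy)\coloneqq2^{2\alpha k}\inf_{\dim Y\le\vartheta2^{dk}}\sum_{j\in\calJ_k}\dist_V(v_j,Y)^2.
\]
This is measurable, being a multiple of a tail sum of the eigenvalues of the Gram matrix of the $v_j$. The $\xi(y_j)$ are independent, with mean zero and variance at least $\frac13$. Integrating first over the variables of level $k$, we obtain, uniformly over $\dim Y\le\vartheta2^{dk}$,
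\begin{equation}\label{eq:low1}
 \|\dist_V(u,Y)\|_{L^2(\Omega)}\ge2^{-\alpha k}\Big[\Big(\frac13\int_\Omega X_k^\vartheta\,\rd\bsy\Big)^{1/2}-o(1)\Big].
\end{equation}

\emph{Step 2: a pathwise bound.} Fix $\bsy$ with $Z<\infty$. We show that $\liminf_kX_k^\vartheta(\bsy)>0$ for all sufficiently small $\vartheta$. In this step constants may depend on $\bsy$.

As $k\to\infty$, $g_k$ converges in $L^2(D)^d$ to $g\coloneqq F'(b)\nabla u$, and $g\ne0$ because $f\ne0$. Let $G$ be a continuous vector field with compact support in $D$, and put $v_j'\coloneqq-S_V^{a^{(k)}}(\psi_jG)$. We claim that, with constants independent of $G$ and sums over $j\in\calJ_k$,
\begin{align}
 \sum_j\|v_j-v_j'\|_V^2&\lesssim2^{-2\alpha k}\|g_k-G\|^2,\label{eq:low2}\\
 \Big\|\sum_jc_jv_j'\Big\|_V^2&\lesssim2^{-(2\alpha+d)k}\|G\|_{L^\infty}^2\sum_jc_j^2\qquad(c_j\in\R),\label{eq:low3}\\
 \liminf_{k\to\infty}2^{2\alpha k}\sum_j\|v_j'\|_V^2&\gtrsim\|G\|^2.\label{eq:low4}
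\end{align}
The first bound follows from $\sum_j\psi_j^2\lesssim2^{-2\alpha k}$. The second follows from $|\sum_jc_j\psi_j|^2\le(\sum_j|\psi_j|)(\sum_jc_j^2|\psi_j|)$ and $\int_D|\psi_j|\lesssim2^{-(\alpha+d)k}$.

For \eqref{eq:low4}, let $k$ be large, let $j$ be as in \eqref{A5} with $G(\bsx_j)\ne0$, and put $\boldsymbol e\coloneqq G(\bsx_j)/|G(\bsx_j)|$. Choose $\boldsymbol p$ with $|\psi_j(\boldsymbol p)|\ge c_12^{-\alpha k}$. By \eqref{A3}, $|\boldsymbol p-\bsx_j|\lesssim2^{-k}$. Also by \eqref{A3}, there are constants $R_1,r_1>0$ such that $|\psi_j|\le\frac14|\psi_j(\boldsymbol p)|$ at $\boldsymbol p'\coloneqq\boldsymbol p+R_12^{-k}\boldsymbol e$, and $\psi_j$ changes by at most $\frac14|\psi_j(\boldsymbol p)|$ over distances $r_12^{-k}$. Fix a smooth $\chi\ge0$ with integral one, supported in the ball of radius $r_1$, and let
\[
 \phi(\bsx)\coloneqq\int_0^{R_1}\chi\big(2^k(\bsx-\boldsymbol p)-t\boldsymbol e\big)\,\rd t.
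\]
This function is supported within $\calO(2^{-k})$ of $\bsx_j$, so $\phi\in V$, and $\|\phi\|_V\lesssim2^{k-dk/2}$. Moreover,
\[
 \boldsymbol e\cdot\nabla\phi=2^k\big[\chi(2^k(\bsx-\boldsymbol p))-\chi(2^k(\bsx-\boldsymbol p'))\big],
 \qquad\text{so}\qquad
 \Big|\int_D\psi_j\,\boldsymbol e\cdot\nabla\phi\Big|\ge\frac{c_1}4\,2^{k-dk-\alpha k}.
\]
Test the equation for $v_j'$ with $\phi$. By the uniform continuity of $G$,
\[
 \|v_j'\|_V\gtrsim2^{-(\alpha+d/2)k}\big(|G(\bsx_j)|-o(1)\big),
\]
uniformly in $j$. By \eqref{A5}, the balls of radius $R2^{-k}$ around the centres described there cover the support of $G$. Squaring and summing proves \eqref{eq:low4}.

By \eqref{eq:low3}, the orthogonal projections of the $v_j'$ onto an $n$-dimensional space have squared norms that sum to $\lesssim n\,2^{-(2\alpha+d)k}\|G\|^2_{L^\infty}$. Also $\dist_V(v_j,Y)^2\ge\frac12\dist_V(v_j',Y)^2-\|v_j-v_j'\|_V^2$. With \eqref{eq:low2} and \eqref{eq:low4} we get
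\[
 \liminf_{k\to\infty}X_k^\vartheta\ge c\,\|G\|^2-C\vartheta\,\|G\|_{L^\infty}^2-C\,\|g-G\|^2.
\]
This is positive if we first choose $G$ close to $g$ and then $\vartheta$ small.

\emph{Step 3: conclusion.} By Step 2, there is a fixed $\vartheta>0$ such that $\liminf_kX_k^\vartheta>0$ on a set of positive measure. By Fatou's lemma, the bracket in \eqref{eq:low1} is bounded below by a positive constant for all $k$ beyond some $k_0$. Given $n$, take the smallest $k\ge k_0$ with $\vartheta2^{dk}\ge n$. Then $2^{dk}\lesssim n$, and the theorem follows.
\end{proof}

Thus any expansion $\sum_{i=1}^n\phi_i(\bsx)g_i(\bsy)$ with error $\eps$ has $n\gtrsim\eps^{-d/\alpha}$ terms. The same bound holds for the dimension of any fixed space in which individual solves reach the root mean square error $\eps$. In this sense Theorem~\ref{thm:main} is optimal for $\alpha\le1$.

\begin{corollary}\label{cor:snap}
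Let \eqref{A1}--\eqref{A5} hold. Suppose that a method computes $n_\ell$ functions in $V_\ell$ for each $\ell\ge0$, and that its approximation $\widetilde u(\cdot,\bsy)$ lies in the span of these functions for every $\bsy$. If $1\le W\coloneqq\sum_\ell n_\ell2^{d\ell}<\infty$, then
\[
 \|u-\widetilde u\|_{L^2(\Omega;V)}\gtrsim W^{-\alpha/(2d)}.
\]
\end{corollary}

\begin{proof}
Choose $m\ge0$ with $2^{dm}\le\sqrt W<2^{d(m+1)}$. The functions from levels $\ell\le m$ lie in $V_m$, whose dimension is $\lesssim\sqrt W$. There are at most $W2^{-d(m+1)}\le\sqrt W$ others. Now apply Theorem~\ref{thm:width}.
\end{proof}

For a randomised or adaptive choice of points, the corollary applies to each realisation. It applies to the method of \cite{GGKSS25} for every choice of lattices, kernels and numbers of points. It does not apply to \eqref{eq:ML}, which combines the computed solutions differently on different elements.

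\section{Implementing the ML kernel approximation}\label{sec:impl}

Fix a level $\ell$, write $N=N_\ell$, and let $\eta_N(y)\coloneqq\sum_{0<|n|<N/2}\omega(n)e^{2\pi\ri ny}$. Since $|\eta_N|\le1$ and $\gamma_j\le\frac12$, summing \eqref{eq:kappaT} gives
\begin{equation}\label{eq:closed}
 \calK_T(\bsy)=\prod_{|i|\le\ell}\big(1+\gamma_i\eta_N(y_i)\big)\Big(1+\sum_{|j|\le\ell}\beta_j(T)\,c_j\Big),
 \qquad c_j\coloneqq\frac{\eta_N(y_j)}{1+\gamma_j\eta_N(y_j)}.
\end{equation}
The product is the same for all elements. The sum is computed for all elements together, as follows. For a dyadic cube $Q$ of side $2^{-m}$ with $m\le\ell$, let
\[
 A(Q)\coloneqq\sum_{m\le|j|\le\ell,\ \bsx_j\in Q}2^{-d(|j|-m)}c_j.
\]
Setting $A=0$ on cubes of side $2^{-\ell-1}$, we have
\begin{equation}\label{eq:tree}
 A(Q)=\sum_{j\in\calJ_m,\ \bsx_j\in Q}c_j+2^{-d}\sum_{Q'\text{ child of }Q}A(Q'),
 \qquad
 \sum_{|j|\le\ell}\beta_j(T)c_j=\sum_{m=0}^\ell\sum_{Q\subset Q_m(T)}A(Q),
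\end{equation}
where the last sum is over the $3^d$ cubes of side $2^{-m}$ that make up $Q_m(T)$.

\begin{algorithm}[ht]
\caption{Construction of $I_L^{\ML}u$}\label{alg}
\begin{algorithmic}[1]
\For{$\ell=0,\ldots,L$}
\State Draw $\bsz$ and $\bsD$, and tabulate $\eta_{N_\ell}(n/N_\ell)$ for all $n$ by one FFT
\For{$n=0,\ldots,N_\ell-1$}
\State Solve on levels $\ell$ and $\ell-1$ at $\bst_{\ell,n}$, and store $\nabla w_\ell$ on each $T\in\calT_\ell$
\State Compute $\calK_T(n\bsz/N_\ell)$ for all $T\in\calT_\ell$ by \eqref{eq:closed} and \eqref{eq:tree}
\EndFor
\State For each $T\in\calT_\ell$, solve the $d$ circulant interpolation systems by FFT
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
Algorithm~\ref{alg} performs at most $N_\ell+N_{\ell+1}\lesssim2^{d(L-\ell)}$ solves on level $\ell$, where $N_{L+1}\coloneqq0$. On level $\ell$ there are $\calO(2^{d\ell})$ variables, cubes and elements. So one execution of line 5 takes $\calO((\ell+1)2^{d\ell})$ operations, and line 7 takes $\calO(2^{d\ell}N_\ell\log N_\ell)$. Each level therefore takes $\calO((L+1)2^{dL})$ operations apart from the solves, and stores $\calO(2^{d\ell}N_\ell)=\calO(2^{dL})$ numbers. Summing over $\ell$ completes the proof.
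\end{proof}

The result is a trigonometric polynomial in $\bsy$ with values in $V_L$. Its mean and its other Fourier coefficients follow from \eqref{eq:interp} and one application of $\mathsf P_L$. To evaluate it at a new point $\bsy$, compute $\eta_{N_\ell}(y_j-\Delta_j-n/N_\ell)$ for all $n$ by one FFT per variable, and use \eqref{eq:closed} and \eqref{eq:tree} again. This takes $\calO((L+1)^22^{dL})$ operations, followed by one Poisson solve for $\mathsf P_L$. Evaluation on the whole mesh is thus of the same order as a new solve. The gain lies in the cost of obtaining the explicit representation.

\begin{remark}[Cost of a solve]\label{rem:solver}
If the support of each $\psi_j$ has diameter $\calO(2^{-|j|})$, the nodal values of $b_\ell$ take $\calO((\ell+1)2^{d\ell})$ operations. For the functions in Remark~\ref{rem:matern} and nodes on a dyadic grid, the FFT gives the same order. On uniformly refined meshes, conjugate gradients with the preconditioner of \cite{BPX90} need a number of iterations that is polynomial in $\ell$, in the contrast of $a_\ell$, and in the logarithm of the tolerance. Each lattice point is uniformly distributed, so the contrast has bounded moments by \eqref{eq:muc}. Finally, by \eqref{eq:stable}, algebraic errors of size $2^{-L}$ in $V$ change the result by only $\calO((L+1)2^{-L})$.
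\end{remark}

\section{Conclusion}

For multiscale coefficients, multilevel lattice-based kernel approximation reaches the cost exponent of a single FE solve once the kernel is allowed to vary in space. It then matches the cost exponent of adaptive stochastic Galerkin methods while using only a black-box solver, and it covers lognormal Mat\'ern fields of any smoothness. For $\alpha<2$, no multilevel method on these meshes that combines the computed solutions globally can do the same.

The conclusion of \cite{GGKSS25} points out that it is hard to choose the numbers of points adaptively, because the error cannot be estimated cheaply. In our setting one fixed allocation is optimal for all $\alpha$, up to the loss in $\theta$, so only $L$ has to be chosen. We do not provide a stopping criterion for $L$, and we have not tested the method numerically. The corresponding questions for higher order elements and for the norm of $L^2(D\times\Omega)$ remain open. They involve parametric rates above $\frac12$, which are beyond Lemma~\ref{lem:interp}.

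\begin{appendices}
\renewcommand{\thesection}{\Roman{section}}

\section{Parametric regularity proofs}

We use three published facts about the Dirichlet Laplacian on a convex polytope in dimension $d=2,3$.
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*]
\item\label{F1} If $v\in V$ and $\Delta v\in L^2(D)$, then $v\in H^2(D)$ and $\|\nabla^2v\|\lesssim\|\Delta v\|$, see \cite[Section~3.2.1]{Grisvard}.
\item\label{F2} The Green function satisfies $|\nabla_{\bsx}\nabla_{\bsx'}\mathcal G(\bsx,\bsx')|\lesssim|\bsx-\bsx'|^{-d}$, see \cite[Proposition~1]{Fromm93}.
\item\label{F3} On quasi-uniform meshes, the Ritz projection $R_\ell v\coloneqq S^1_{V_\ell}\nabla v$ satisfies $\|w^{1/2}\nabla R_\ell v\|\le C\|w^{1/2}\nabla v\|$ for every Muckenhoupt weight $w\in A_1$. The constant is independent of $\ell$ and depends on $w$ only through its $A_1$ constant. See \cite[Theorem~3.1]{DDO20}, and also \cite{DRS24}.
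\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
Write $k=|j|$, $\sigma=\sigma_j$ and $\|G\|_-\coloneqq\|\sigma^{-\theta}G\|$. The bilinear form is symmetric, so $\int_D\nabla S^a_XG\cdot H=\int_DG\cdot\nabla S^a_XH$. By duality, it suffices to prove \eqref{eq:wstab} with $\|\cdot\|_-$ in place of $\|\cdot\|_j$.

\emph{Step 1: $a=1$.} For $X=V$ we use Stein's argument for power weights \cite{Stein57}. The sets $D_n\coloneqq\{\bsx\in D:2^n\le\sigma(\bsx)<2^{n+1}\}$, $n\ge0$, have measure $\lesssim2^{d(n-k)}$. If $|n-m|\ge2$, then $\dist(D_n,D_m)\gtrsim2^{\max(n,m)-k}$. The operator $\nabla S_V^1$ is a contraction on $L^2(D)^d$, and away from the diagonal its kernel is bounded by \eqref{F2}. Hence $1_{D_n}\nabla S^1_V1_{D_m}$ has norm $\lesssim2^{-d|n-m|/2}$. With respect to $\|\cdot\|_-$, its norm is $\lesssim2^{-(d/2-\theta)|n-m|}$. Since $\theta<d/2$, Young's inequality for sequences gives $\|\nabla S^1_VG\|_-\lesssim\|G\|_-$.

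For $X=V_\ell$ we use $S^1_{V_\ell}=R_\ell S^1_V$ and \eqref{F3}. The weight $\sigma^{-2\theta}$ is a translated dilate of $(1+|\bsx|^2)^{-\theta}$, which is in $A_1$ because $2\theta<d$. So its $A_1$ constant does not depend on $j$. Thus there is $C_1\ge1$ with $\|\nabla S^1_XG\|_-\le C_1\|G\|_-$ for all $X$ and $j$.

\emph{Step 2: general $a$.} Let $\bsx_*$ be the point of $\overline D$ closest to $\bsx_j$. By convexity, $|\bsx-\bsx_*|\le|\bsx-\bsx_j|$ on $D$. With $a_*\coloneqq a(\bsx_*)$, the function $v=S^a_XG$ satisfies $v=a_*^{-1}S^1_X(G-(a-a_*)\nabla v)$. Therefore
\[
 \|\nabla v\|_-\le C_1M\big(\|G\|_-+\|(a-a_*)\nabla v\|_-\big).
\]
Let $\varrho\coloneqq(2C_1M^2)^{-1/\delta}$. Where $|\bsx-\bsx_j|\le\varrho$, we have $|a-a_*|\le1/(2C_1M)$. Elsewhere we have $|a-a_*|\le2M$ and $\sigma^{-\theta}\le(2^k\varrho)^{-\theta}$. Since $\sigma\lesssim2^k$ on $D$, we also have $\|\nabla v\|\le M\|G\|\lesssim M2^{\theta k}\|G\|_-$. Altogether,
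\[
 \|\nabla v\|_-\le\tfrac12\|\nabla v\|_-+CM^3\varrho^{-\theta}\|G\|_-.
\]
This proves \eqref{eq:wstab}.

\emph{Step 3: second derivatives.} We have $|\nabla\sigma^\theta|\lesssim2^k\sigma^{\theta-1}$ and $|\nabla^2\sigma^\theta|\lesssim4^k\sigma^{\theta-2}$. Applying \eqref{F1} to $\sigma^\theta v$ and using $\sigma\ge1$ gives
\[
 \|\nabla^2v\|_j\lesssim\|\Delta v\|_j+2^k\|\nabla v\|_j+4^k\|\sigma^{\theta-1}v\|.
\]
Next, $\nabla\cdot\big((\bsx-\bsx_j)\sigma^{2\theta-2}\big)\ge(d+2\theta-2)\sigma^{2\theta-2}\ge2\theta\,\sigma^{2\theta-2}$. Multiply by $|v|^2$, integrate by parts, and use $|\bsx-\bsx_j|\le2^{-k}\sigma$. This gives the Hardy inequality $\theta\,2^k\|\sigma^{\theta-1}v\|\le\|\nabla v\|_j$, and \eqref{eq:wH2} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We write $A\preceq B$ for $A\le Ce^{CZ}B$, and put $\Lambda\coloneqq2^k+2^{(1-\theta)\ell}$.

\emph{Step 1: the coefficients.} Let $P_m\coloneqq\sum_{j\in\calJ_m}s_j\psi_j$. By \eqref{A3}, \eqref{eq:count} and $\alpha\ge\theta+3\delta$,
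\[
 \|P_m\|_{L^\infty}+2^{-m}\|\nabla P_m\|_{L^\infty}\lesssim
 \begin{cases}Z\,2^{-2\delta m},&m\le k,\\ Z\,2^{-(\theta+2\delta)m},&m>k.\end{cases}
\]
Interpolation between these two norms gives $\|P_m\|_{C^\delta}\lesssim Z2^{-\delta m}$. Summing over levels, we obtain for $k\le m\le\ell$
\begin{equation}\label{eq:bm}
 \|b_m\|_{C^\delta}\lesssim Z,\qquad\|\nabla b_m\|_{L^\infty}\lesssim Z\Lambda,\qquad\|b-b_m\|_{L^\infty}\lesssim Z2^{-\theta m}.
\end{equation}
Nodal interpolation preserves lower bounds on the real part. It is also bounded on $C^\delta(\overline D)$, uniformly in $m$. Indeed, $\|v-\Pi_mv\|_{L^\infty}\lesssim2^{-\delta m}\|v\|_{C^\delta}$ handles distances above $2^{-m}$, and $\|\nabla\Pi_mv\|_{L^\infty}\lesssim2^{(1-\delta)m}\|v\|_{C^\delta}$ handles smaller ones. Thus $a\coloneqq F(b_\ell)$ and the $a_m$ satisfy the hypotheses of Lemma~\ref{lem:weighted} with $M\preceq1$.

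From now on let $m\in\{\ell-1,\ell\}$ with $m\ge k$, let $j\in\calJ_k$, and put $p_j\coloneqq2^{-\alpha k}\sigma_j^{-\varsigma}$. We have $\partial_ja=F'(b_\ell)\psi_j$ and $\partial_ja_m=\Pi_m(F'(b_m)\psi_j)$. On each $T\in\calT_m$ we have $\|v-\Pi_mv\|_{L^\infty(T)}\lesssim2^{-\ell}\|\nabla v\|_{L^\infty(T)}$. Together with \eqref{eq:bm}, \eqref{A3}, \eqref{eq:sigmaT} and $2^{-\theta\ell}\le2^{-\ell}\Lambda$, this gives the pointwise bounds
\begin{equation}\label{eq:abounds}
\begin{gathered}
 |\nabla a|\preceq\Lambda,\qquad|a-a_m|\preceq2^{-\ell}\Lambda,\\
 |\partial_ja|+|\partial_ja_m|\preceq p_j,\qquad|\nabla\partial_ja|\preceq\Lambda p_j,\qquad|\partial_ja-\partial_ja_m|\preceq2^{-\ell}\Lambda p_j.
\end{gathered}
\end{equation}
Since $2\varsigma-2\theta>2d-2\ge d$, it follows from \eqref{eq:count} that for every $H\in L^2(D)$,
\begin{equation}\label{eq:square}
 \sum_{j\in\calJ_k}\|p_jH\|_j^2\lesssim2^{-2\alpha k}\|H\|^2.
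\end{equation}
Differentiating \eqref{eq:fe} gives
\begin{equation}\label{eq:dum}
 \partial_ju_m=-S^{a_m}_{V_m}(\partial_ja_m\nabla u_m).
\end{equation}

\emph{Step 2: \eqref{eq:key} for $k=\ell$.} The function $u_{\ell-1}$ does not depend on $s_j$, so $\partial_jw_\ell=\partial_ju_\ell$. By \eqref{eq:dum} and \eqref{eq:wstab}, $\|\nabla\partial_jw_\ell\|_j\preceq\|p_j\nabla u_\ell\|_j$. Now \eqref{eq:square} and $\|\nabla u_\ell\|\preceq1$ give \eqref{eq:key}.

\emph{Step 3: the FE error.} Let $U\in V$ be the exact solution with coefficient $a$. Then $\|\nabla U\|\preceq1$ and $-a\Delta U=f+\nabla a\cdot\nabla U$. By \eqref{eq:abounds} and \eqref{F1},
\begin{equation}\label{eq:U}
 |\Delta U|\preceq\Lambda\big(|f|+|\nabla U|\big),\qquad\|\nabla^2U\|\preceq\Lambda.
\end{equation}
We use the following form of Strang's lemma. Suppose that $\phi\in H^2(D)\cap V$, $\phi_m\in V_m$, and
\[
 \int_D(a\nabla\phi+G)\cdot\nabla v=\int_D(a_m\nabla\phi_m+G_m)\cdot\nabla v\qquad\text{for all }v\in V_m.
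\]
Then subtracting $\int_Da_m\nabla\Pi_m\phi\cdot\nabla v$ from both sides shows that
\begin{equation}\label{eq:strang}
 \phi_m-\Pi_m\phi=S^{a_m}_{V_m}\big((a-a_m)\nabla\phi+a_m\nabla(\phi-\Pi_m\phi)+G-G_m\big).
\end{equation}
Since $d\le3$, we have $\|\nabla(\phi-\Pi_m\phi)\|_{L^2(T)}\lesssim2^{-\ell}\|\nabla^2\phi\|_{L^2(T)}$ on each $T\in\calT_m$. Taking $\phi=U$, $\phi_m=u_m$ and $G=G_m=0$ gives
\begin{equation}\label{eq:Uum}
 \|\nabla(U-u_m)\|\preceq2^{-\ell}\Lambda.
\end{equation}
If $\bszeta=\bszero$ we may take $k=0$, and then $2^{-\ell}\Lambda\le2\cdot2^{-\theta\ell}$. In that case $u-U=S^a_V((a-F(b))\nabla u)$, so $\|u-U\|_V\preceq2^{-\theta\ell}$ by \eqref{eq:bm}. This proves \eqref{eq:bias}.

\emph{Step 4: \eqref{eq:key} for $k<\ell$.} Let $G\coloneqq\partial_ja\nabla U$, $G_m\coloneqq\partial_ja_m\nabla u_m$ and $\phi_j\coloneqq-S^a_VG$. By \eqref{eq:wstab},
\[
 \|\nabla\phi_j\|_j\preceq\|p_j\nabla U\|_j.
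\]
Next, $-a\Delta\phi_j=\nabla a\cdot\nabla\phi_j+\nabla\cdot G$, and $|\nabla\cdot G|\preceq\Lambda p_j(|f|+|\nabla U|)$ by \eqref{eq:abounds} and \eqref{eq:U}. So $\phi_j\in H^2(D)$. Since $2^k\le\Lambda$, the estimate \eqref{eq:wH2} gives
\[
 \|\nabla^2\phi_j\|_j\preceq\Lambda\,\big\|p_j(|f|+|\nabla U|)\big\|_j.
\]
By \eqref{eq:abounds} we also have $|G-G_m|\preceq p_j\big(2^{-\ell}\Lambda|\nabla U|+|\nabla(U-u_m)|\big)$.

By \eqref{eq:dum}, the identity \eqref{eq:strang} applies with $\phi=\phi_j$ and $\phi_m=\partial_ju_m$. The interpolation estimate also holds in the norm $\|\cdot\|_j$, by \eqref{eq:sigmaT}. Using \eqref{eq:wstab} and the three bounds above, we obtain
\begin{align*}
 \|\nabla(\phi_j-\partial_ju_m)\|_j
 &\preceq2^{-\ell}\Lambda\|\nabla\phi_j\|_j+2^{-\ell}\|\nabla^2\phi_j\|_j+\|G-G_m\|_j
 \preceq\|p_jH_m\|_j,
\end{align*}
where $H_m\coloneqq2^{-\ell}\Lambda(|f|+|\nabla U|)+|\nabla(U-u_m)|$. This function does not depend on $j$, and $\|H_m\|\preceq2^{-\ell}\Lambda$ by \eqref{eq:Uum}. The function $\phi_j$ is the same for $m=\ell$ and $m=\ell-1$, so it cancels in the difference. By \eqref{eq:square},
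\[
 \sum_{j\in\calJ_k}\|\nabla\partial_jw_\ell\|_j^2\preceq\big(2^{-\alpha k}\,2^{-\ell}\Lambda\big)^2.
\]
Finally, since $\theta\le\alpha$, $\theta<1$ and $k\le\ell$,
\[
 2^{-\alpha k}\,2^{-\ell}\Lambda\le2^{-\theta\ell}\,2^{-(1-\theta)(\ell-k)}+2^{-\theta\ell}\le2\cdot2^{-\theta\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
\emph{Step 1: a real-variable bound.} Let $\lambda\coloneqq(1-2r)/4$, and let $\nu_1$ be the probability measure on $\mathcal I$ with density proportional to $e^{-\lambda\tau^2/2}$. For $n\ne0$, the function $(1-e^{-2\pi\ri ny})/(2\pi\ri n)$ is a primitive of $e^{-2\pi\ri ny}$, and its modulus is at most $\min(|n|^{-1},y,1-y)$. Integrate by parts with this primitive. The boundary terms vanish, in the lognormal model because $G$ grows at most exponentially. This gives
\[
 |\widehat g(n)|\le|n|^{\lambda-1}\int_0^1|g'(y)|\min(y,1-y)^\lambda\,\rd y\lesssim|n|^{\lambda-1}\int|G'|\,\rd\nu_1.
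\]
In the last step we substituted $\tau=\xi(y)$ on each interval where $\xi$ is monotone, and in the lognormal model we used $\Phi(-|\tau|)\le e^{-\tau^2/2}$. Since $2r+2\lambda-2<-1$, there is a constant $C_*$ with
\begin{equation}\label{eq:real}
 |g|_*^2\le C_*\int|G'|^2\,\rd\nu_1.
\end{equation}

\emph{Step 2: all but finitely many $j$.} Let $\rho=\rho_j$, and let $\mathsf A_\rho$ be the uniform probability measure on the disc $|\zeta|\le\rho$. Under the integrals below, holomorphic functions are evaluated at $\tau+\zeta$. For holomorphic $H$, the Taylor expansion gives
\begin{equation}\label{eq:bergman}
 |H(\tau)|^2+\frac{\rho^2}2|H'(\tau)|^2\le\int|H(\tau+\zeta)|^2\,\mathsf A_\rho(\rd\zeta).
\end{equation}
Suppose that $\rho\ge4$, so that $\nu_0([-\rho/4,\rho/4])\ge\frac12$. If $t,\tau\in\mathcal I\cap[-\rho/4,\rho/4]$, then the disc of radius $\rho/2$ around $t$ lies in the disc of radius $\rho$ around $\tau$. Apply \eqref{eq:bergman} at $t$ with radius $\rho/2$, enlarge the disc, and average over $\tau$. This gives
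\begin{equation}\label{eq:central}
 |H(t)|^2+\frac{\rho^2}8|H'(t)|^2\le8\int|H|^2\,\rd(\nu_0\otimes\mathsf A_\rho)
 \qquad\text{for }t\in\mathcal I,\ |t|\le\rho/4.
\end{equation}
Let $\nu_{1,\rho}$ be the restriction of $\nu_1$ to $|\tau|>\rho/4$, and define
\[
 \mu_j\coloneqq(\nu_0+\nu_{1,\rho})\otimes\mathsf A_\rho.
\]
By the mean value property, $\widehat g(0)$ is the mean of $G$ under the probability measure $\nu_0\otimes\mathsf A_\rho$. Hence
\[
 \int|G-\widehat g(0)|^2\,\rd(\nu_0\otimes\mathsf A_\rho)=\int|G|^2\,\rd(\nu_0\otimes\mathsf A_\rho)-|\widehat g(0)|^2.
\]
Use \eqref{eq:central} with $H=G-\widehat g(0)$ on $[-\rho/4,\rho/4]$, and \eqref{eq:bergman} with $H=G$ outside this interval. We obtain
\[
 \rho^2\int|G'|^2\,\rd\nu_1\le64\Big(\int|G|^2\,\rd\mu_j-|\widehat g(0)|^2\Big).
\]
With \eqref{eq:real}, this proves \eqref{eq:mua} as soon as $64\,C_*\gamma_j^{-2r}\le\rho_j^2$. Since $\gamma_j^{-2r}\simeq(|j|+1)^{4r}2^{2\theta|j|}$ and $\rho_j^2\simeq2^{2(\theta+\delta)|j|}$, this condition and $\rho_j\ge4$ hold for all but finitely many $j$. The same two inequalities with $H=G'$ give $\int|G'|^2\,\rd\nu_1\le8\int|G'|^2\,\rd\mu_j$, which proves \eqref{eq:mub}.

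\emph{Step 3: the remaining $j$.} For these take $\mu_j\coloneqq(\nu_0+C_2\nu_1)\otimes\mathsf A_{\rho_j}$, where $C_2\ge1$ is at least $2C_*\gamma_j^{-2r}\rho_j^{-2}$ for each of them. Then \eqref{eq:mua} and \eqref{eq:mub} follow from \eqref{eq:real}, \eqref{eq:bergman} and $|\widehat g(0)|^2\le\int|G|^2\,\rd\nu_0$.

\emph{Step 4: moments.} Each $\mu_j$ has mass at least one. For all but finitely many $j$, its mass is at most $1+Ce^{-\lambda\rho_j^2/32}$. These excesses are summable by \eqref{eq:count}, so the mass of $\mu^k$ is bounded uniformly in $k$. After normalising $\mu^k$, each $\tau_j$ satisfies $\mathbb P(|\tau_j|>t)\le Ce^{-\lambda t^2/2}$. Hence, for $t\ge1$,
\[
 \mathbb P(Z>1+t)\lesssim\sum_{m\ge0}2^{dm}\exp\big(-\lambda t^2\,4^{\delta m}/2\big)\lesssim e^{-\lambda t^2/4},
\]
uniformly in $k$. This proves \eqref{eq:muc}.
\end{proof}

\end{appendices}
\end{document}
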